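\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the non-existence of $5$-nets\\ in a projective plane over a field\\ of zero or large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
Korchm\'aros, Nagy and Pace proved that the projective plane $PG(2,\mathbb{K})$ contains no $5$-net of order $n\geq 2$ if the characteristic of the field $\mathbb{K}$ is zero or exceeds $3^{\varphi(n^2-n)}$. We give a shorter proof of this theorem, with the same bound. It rests on one product identity and one integer determinant, and it needs neither B\'ezout's theorem, nor cross-ratios, nor Galois theory. The identity extends to multiple lines, and so it also gives an elementary proof of Yuzvinsky's bound of four on the number of completely reducible curves in a pencil.
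\end{abstract}

\section{Introduction}
Let $k\geq 3$ and $n\geq 2$. A \emph{$k$-net of order $n$} in $PG(2,\mathbb{K})$ consists of $k$ pairwise disjoint sets of $n$ lines, its \emph{components}, such that a point lying on lines from two different components lies on exactly one line from every component. These points are the \emph{points of the net}. Order $1$ is excluded, as usual, since it only describes $k$ concurrent lines.

Over the complex numbers there are $3$-nets of every order, and the Hesse configuration is a $4$-net of order $3$. Yuzvinsky \cite{Y04} obtained $k\leq 5$ by computing Euler characteristics. Stipins \cite{S} improved this to $k\leq 4$ by studying the Hessians of the curves in a pencil, and Yuzvinsky \cite{Y09} extended that method to pencils with multiple base points. The preprint \cite{BK} announces a classification of complex $4$-nets, based on signatures of algebraic surfaces.

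In characteristic $p>0$ some restriction is needed, because the parallel classes of $AG(2,\mathbb{F}_q)$ form a $(q+1)$-net of order $q$. Korchm\'aros, Nagy and Pace \cite[Theorem 5.2]{KNP} showed that $k\leq 4$ holds in characteristic zero and for $p>3^{\varphi(N)}$, where $N=n(n-1)$ and $\varphi$ is Euler's function. We reprove this as Theorem \ref{main}.

Their proof is the simplest earlier one that we know, and the closest to ours. They place the components in a pencil by B\'ezout's theorem, and show by a local expansion that a $4$-net has the same cross-ratio $\kappa$ at all its points; see also \cite[Section 2]{BKN}. Multiplying out the coefficients of the lines then gives $\kappa^N=(1-\kappa)^N=1$. To solve these equations they remove the common factor of two polynomials, according as $6$ divides $N$ or not, and split the resultant into cyclotomic norms. A lemma on the cross-ratios of five points ends the proof.

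We take two ideas from \cite{KNP}: to reach $\kappa^N=(1-\kappa)^N=1$ by multiplying over the points of the net, and to estimate a product of sums of three roots of unity by $3^{\varphi(N)}$. The main new step is identity (\ref{key}). If $A=0$, $B=0$ and $A=\gamma B$ are three components, it expresses $\gamma^N$ in terms of $A$ and $B$ alone. There is then no need to compare four lines through a point, and the constancy of the cross-ratio becomes a by-product. In the arithmetic step we treat only the solution at hand, so that a single determinant suffices, with no case distinction. The final contradiction is that two elements of order $6$ in $\mathbb{K}^*$ never have a product of order $6$.

The proof occupies Sections \ref{function}--\ref{five} and uses no earlier result on nets. Section \ref{pencils}, which is not needed for it, carries the argument over to arbitrary pencils.

\section{The rational function defined by two components}
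\label{function}
Let $\lambda_1,\ldots,\lambda_k$ be the components of a $k$-net of order $n$ over any field $\mathbb{K}$. The letter $P$ always denotes a point of the net. Choose a linear form defining each line of $\lambda_1$ and of $\lambda_2$. Let $A$ and $B$ be the products of these forms over $\lambda_1$ and $\lambda_2$ respectively, and put
\[f=A/B.\]
Write $a_P$ and $b_P$ for the factors of $A$ and $B$ that vanish at $P$. A rational function is called \emph{constant on a line} if its restriction to the line, as a rational function of one variable, belongs to $\mathbb{K}$.

Let $\ell$ be a line of $\lambda_i$ with $i\geq 3$. The lines of $\lambda_1$ meet $\ell$ in $n$ distinct points, which are all the points of the net on $\ell$, and the same is true of $\lambda_2$. Hence
\begin{equation}\label{factor}
f=\prod_{P\in\ell}\frac{a_P}{b_P}.
\end{equation}

\begin{lemma}\label{constant}
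For each $i\geq 3$ there is $\gamma_i\in\mathbb{K}^*$ such that $f=\gamma_i$ on every line of $\lambda_i$. Moreover, $A-\gamma_iB$ is a product of $n$ linear forms defining the lines of $\lambda_i$.
\end{lemma}
\begin{proof}
For $P\in\ell\in\lambda_i$, the restrictions of $a_P$ and $b_P$ to $\ell$ are non-zero linear forms with the same zero, so they are proportional. By (\ref{factor}), $f$ is a non-zero constant on $\ell$. Two lines of $\lambda_i$ meet in a point that is not a point of the net. As $B$ does not vanish there, the two constants agree. Finally, $A-\gamma_iB$ is a non-zero form of degree $n$ whose restriction to each of the $n$ lines of $\lambda_i$ is zero.
\end{proof}

\section{The invariance of $\gamma_i^N$}
The quotient $f/(a_P/b_P)$ is obtained from $f$ by deleting the only two factors that vanish at $P$. It therefore has a value $u_P\in\mathbb{K}^*$ at $P$. Note that $u_P$ is defined from the first two components alone.

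\begin{proposition}\label{power}
Let $N=n(n-1)$. For every $i\geq 3$,
\begin{equation}\label{key}
\gamma_i^N=\prod_P u_P,
\end{equation}
where $P$ runs over all points of the net. In particular, $\gamma_3^N=\cdots=\gamma_k^N$.
\end{proposition}
\begin{proof}
Let $P\in\ell\in\lambda_i$. Both $f$ and $a_P/b_P$ are constant on $\ell$, and their quotient takes the value $u_P$ at $P$. Thus
\begin{equation}\label{slope}
\frac{a_P}{b_P}=\frac{\gamma_i}{u_P}\quad\mbox{on }\ell.
\end{equation}
Substitution in (\ref{factor}) gives $\gamma_i^{n-1}=\prod_{P\in\ell}u_P$. Now multiply over the $n$ lines of $\lambda_i$, which partition the points of the net.
\end{proof}

The Hesse configuration provides a numerical check.

\begin{example}
Let $\omega\in\mathbb{C}$ have order $3$, and take
\[A=\prod_{j=0}^{2}(x+\omega^jy+\omega^{2j}z)=x^3+y^3+z^3-3xyz,\qquad B=xyz.\]
The other two components have $\gamma_3=3(\omega-1)$ and $\gamma_4=3(\omega^2-1)$. The values $u_P$ are $-3,-3,-3$ on $x=0$, and $-3,-3\omega,-3\omega^2$ on each of $y=0$ and $z=0$. Their product is $-3^9=\gamma_3^6=\gamma_4^6$.
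\end{example}

\section{A constraint on two roots of unity with sum $1$}
The hypothesis on the characteristic enters only through the next lemma.

\begin{lemma}\label{six}
Let $N$ be a positive integer, and let $\mathbb{K}$ have characteristic $0$ or $p>3^{\varphi(N)}$. If $\kappa\in\mathbb{K}$ satisfies $\kappa^N=(1-\kappa)^N=1$, then $\kappa$ has order $6$ in $\mathbb{K}^*$.
\end{lemma}
\begin{proof}
The $N$-th roots of unity in $\mathbb{K}$ form a cyclic group whose order $m$ divides $N$. Take a generator $g$, and write $\kappa=g^r$ and $1-\kappa=g^s$ with $r,s\geq 0$. Having order $m$, the element $g$ is a root of the cyclotomic polynomial $\Phi_m\in\mathbb{Z}[X]$. Let $M$ be the companion matrix of $\Phi_m$, and consider the integer
\[D=\det(M^r+M^s-I)=\prod_{\zeta}(\zeta^r+\zeta^s-1).\]
Here $\zeta$ runs over the complex eigenvalues of $M$, that is, over the $\varphi(m)$ complex numbers of order $m$. The product shows that $|D|\leq 3^{\varphi(m)}\leq 3^{\varphi(N)}$. Over $\mathbb{K}$, the matrix $M$ has the eigenvalue $g$, and $g^r+g^s-1=0$, so $D$ vanishes in $\mathbb{K}$. By the hypothesis on the characteristic, $D=0$.

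Hence $\zeta^r+\zeta^s=1$ for some $\zeta$ of order $m$. Then $0$, $1$, $\zeta^r$ are the vertices of an equilateral triangle, so $\zeta^r$ has order $6$. Since $g$ and $\zeta$ have the same order, so do $g^r$ and $\zeta^r$.
\end{proof}

\section{Nets with five components}
\label{five}

\begin{theorem}[Korchm\'aros, Nagy and Pace]\label{main}
Let $n\geq 2$, and let $\mathbb{K}$ be a field of characteristic $0$ or $p>3^{\varphi(n^2-n)}$. Then every $k$-net of order $n$ in $PG(2,\mathbb{K})$ has $k\leq 4$.
\end{theorem}
\begin{proof}
Put $N=n(n-1)$ and take distinct $i,j\geq 3$. By Proposition \ref{power},
\[\gamma_i^N=\gamma_j^N.\]
By Lemma \ref{constant}, we may exchange the roles of $\lambda_1$ and $\lambda_j$, using $A-\gamma_jB$ in place of $A$. This replaces $f$ by $f-\gamma_j$, which equals $\gamma_i-\gamma_j$ on the lines of $\lambda_i$ and $-\gamma_j$ on those of $\lambda_1$. Proposition \ref{power} now reads
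\[(\gamma_i-\gamma_j)^N=(-\gamma_j)^N.\]
Thus Lemma \ref{six} applies to $\kappa=\gamma_i/\gamma_j$, and $(\gamma_i/\gamma_j)^3=-1\neq 1$. If $k\geq 5$, this is contradicted by
\[(\gamma_3/\gamma_5)^3=(\gamma_3/\gamma_4)^3(\gamma_4/\gamma_5)^3=(-1)(-1)=1.\qedhere\]
\end{proof}

Three results of \cite{KNP} on $4$-nets follow as well. By (\ref{slope}), the function $a_P/b_P$ takes the values $0$, $\infty$, $\gamma_3/u_P$, $\gamma_4/u_P$ on the four lines of a $4$-net through $P$. Their cross-ratio is therefore $\kappa=\gamma_3/\gamma_4$, whatever $P$ is; this is \cite[Proposition 3.1]{KNP}. Under the hypothesis of Theorem \ref{main} we have seen that $\kappa$ has order $6$. Hence $\kappa^2-\kappa+1=0$ and $-3=(2\kappa-1)^2$, which gives \cite[Theorems 4.2 and 4.3]{KNP}.

\section{Pencils with multiple base points}
\label{pencils}
A form is \emph{completely reducible} if it is a product of linear forms over $\mathbb{K}$, repetitions being allowed. Over $\mathbb{C}$, the following bound is due to Yuzvinsky \cite[Theorem 3.1]{Y09}. His theorem makes further assertions, on non-reduced fibres and on transversality, which we do not reprove. The first step below, the equality of the multiplicities at a base point, is also found in \cite{FY,Y09}.

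\begin{theorem}
Let $\mathbb{K}$ have characteristic $0$ or $p>3^{n^2-n}$. A pencil of curves of degree $n$ in $PG(2,\mathbb{K})$, with no fixed component and with at least two base points, has at most four completely reducible members.
\end{theorem}
\begin{proof}
Let $A$, $B$ and $C=A-\gamma B$, with $\gamma\neq 0$, be three completely reducible members, each with a fixed factorization, and put $f=A/B$. The letter $P$ now denotes a base point. Let $a_P,b_P,c_P$ be the products of those linear factors of $A,B,C$ that vanish at $P$. In affine coordinates centred at $P$ they are, up to non-zero scalars, the lowest homogeneous parts of $A,B,C$. No two of them are proportional, as they are non-constant and pairwise coprime. So the terms of least degree in $A-\gamma B-C=0$ can cancel only if $a_P,b_P,c_P$ all have the same degree $m_P$.

Define $u_P$ as the value of $f/(a_P/b_P)$ at $P$. The same cancellation shows that $u_Pa_P-\gamma b_P$ is a scalar multiple of $c_P$. Hence $a_P/b_P=\gamma/u_P$ on every line of $C$ through $P$, as in (\ref{slope}).

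Let $\ell$ be a line of $C$, and let $r_\ell$ be the number of base points on it. Every line of $A$ or $B$ meets $\ell$ in exactly one point, which is a base point, so (\ref{factor}) holds. Since $f=\gamma$ on $\ell$, we get $\gamma^{r_\ell-1}=\prod_{P\in\ell}u_P$. Multiplying over the $n$ lines of $C$, with repetitions, gives
\[\gamma^N=\prod_P u_P^{m_P},\qquad\mbox{where now}\quad N=\sum_P m_P-n.\]
The product does not depend on $C$. Also, $N$ depends only on the pencil, because $m_P$ is the multiplicity at $P$ of every completely reducible member.

Counting the pairs formed by a factor of $A$ and a factor of $B$ gives $\sum m_P^2=n^2$. As there are at least two base points, $n<\sum m_P\leq n^2$. Therefore $N>0$ and $\varphi(N)\leq N\leq n^2-n$, so Lemma \ref{six} is available. With this $N$, and with completely reducible members in place of components, the proof of Theorem \ref{main} applies unchanged.
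\end{proof}

\end{document}
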